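\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{rk}[lemma]{Remark}
\newtheorem{dfn}[lemma]{Definition}

\newcommand{\TZ}{TX(-\log Z)}
\newcommand{\TB}{TB(-\log \Gamma)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mi}{\setminus}

\title{Ruled log-symplectic $4$-manifolds via foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Alboresi's classification of ruled log-symplectic $4$-manifolds, orientable or not. The ruling is built as a foliation, which is explicit near the singular locus and is spread over the rest of the manifold by ordinary holomorphic spheres. Neither logarithmic moduli spaces nor generic almost complex structures are needed. The same argument gives his obstructions to contact boundaries and his theorem on rulings transverse to the singular locus, the latter without symplectic field theory and with a smooth fibration.
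\end{abstract}

\tableofcontents

\section{Introduction}

A Poisson structure on a $4$-manifold $X$ is log-symplectic if its square is transverse to the zero section. It then degenerates along a hypersurface $Z$, the singular locus, near which its inverse looks like $\omega=\frac{dx}{x}\wedge dy_1+dy_2\wedge dy_3$. Radko \cite{radko} classified the analogous structures on oriented surfaces. Guillemin, Miranda and Pires \cite{gmp} showed that they are, in every dimension, the closed non-degenerate $2$-forms on the bundle $\TZ$ whose sections are the vector fields tangent to $Z$.

Alboresi \cite{alb} developed a theory of holomorphic curves in this setting and used it to prove three theorems in dimension $4$. We reprove them here by a more direct method. Throughout, $X$ is compact and connected but possibly non-orientable, and $Z$ is non-empty and disjoint from $\partial X$. A boundary of contact type is understood to be convex. An \emph{exceptional sphere} is an embedded symplectic sphere of self-intersection $-1$, and $X$ is \emph{minimal} if there is none in $X\mi Z$. The first theorem is an obstruction.

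\begin{thmA}\label{A}
Let $(X,Z,\omega)$ be a log-symplectic $4$-manifold whose boundary is empty or of contact type.
\begin{itemize}
\item[(1)] If $Z$ contains a symplectic sphere, or $X\mi Z$ contains an embedded one of self-intersection $0$, then $\partial X=\emptyset$ and every component of $Z$ is diffeomorphic to $S^1\times S^2$.
\item[(2)] No component of $\partial X$ is contactomorphic to the standard $3$-sphere.
\end{itemize}
\end{thmA}

The main theorem is the following counterpart of McDuff's classification of ruled surfaces \cite{mcduff90}.

\begin{thmA}\label{B}
Let $(X,Z,\omega)$ be a closed minimal log-symplectic $4$-manifold, and suppose that some component of $Z$ is diffeomorphic to $S^1\times S^2$.
\begin{itemize}
\item[(1)] There is a smooth $S^2$-bundle $f:X\to B$ over a closed, possibly non-orientable surface, whose fibers are symplectic and for which $Z$ is a union of fibers.
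\item[(2)] Let $(X',Z',\omega')$ be another minimal log-symplectic manifold, with $(X',Z')$ diffeomorphic to $(X,Z)$. Then there is a diffeomorphism $\Phi:(X,Z)\to(X',Z')$ such that $\omega$ and $\Phi^*\omega'$ are joined by a path of log-symplectic forms.
\end{itemize}
\end{thmA}

The third theorem concerns rulings transverse to $Z$. Its terms are defined in section \ref{nice}.

\begin{thmA}\label{C}
Let $(X,Z,\omega)$ be a closed log-symplectic $4$-manifold whose singular locus $Z=\bigsqcup_i S^1\times\Sigma_i$ is of product type. Let $S\subset X$ be a nice sphere or projective plane such that every component of $S\mi Z$ has self-intersection $0$. Then all the $\Sigma_i$ have the same genus. If $X$ is minimal, there is a smooth fiber bundle $f:X\to\Sigma_1$ with log-symplectic fibers isotopic to $S$. On $S^1\times\Sigma_i$ it is the projection followed by a diffeomorphism $\Sigma_i\to\Sigma_1$, so $Z$ is a union of sections.
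\end{thmA}

This is somewhat stronger than the result of \cite[\S 6.3]{alb}, where $S$ is holomorphic and $f$ is only continuous along $Z$.

In \cite{alb} the base $B$ is a moduli space. It is enlarged by curves lying in $Z$, shown to be smooth for generic almost complex structures, and compactified using the degeneration theorem for spheres from \cite{wendl}. Two observations make these steps unnecessary. First, a neighbourhood of $Z$ already carries a smooth foliation, with which the ruling must agree. So nothing has to be proved about curves approaching $Z$, and non-orientability plays no role. Second, any reducible limit of fibers contains an exceptional sphere, whatever the almost complex structure. Thus we use only three basic facts about closed holomorphic curves, listed in section \ref{facts}, and we do not quote McDuff's classification. For Theorem \ref{C} we close up the components of $X\mi Z$ and apply the same argument. This replaces holomorphic buildings and the intersection theory of punctured curves.

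Several ingredients come from earlier work. The open-and-closed argument is that of Gromov and McDuff \cite{gromov,mcduff90,mcduff91}, and the fact that spheres near $Z$ are confined to leaves is due to Alboresi \cite[\S 4.5]{alb}. Our count of the components of a degenerate fiber is the one familiar from complex surfaces. Much more general results for non-generic structures on closed manifolds were obtained by Li and Zhang \cite{lizhang,zhang}. Geiges and Zehmisch \cite{gz} proved a version of Theorem \ref{A}(1) for boundaries that fiber over the circle, using Eliashberg's caps and McDuff's theorems. They also use the light cone argument of Lemma \ref{sections}. Bande and Ghiggini \cite{bg} combine holomorphic spheres with Reeb stability to study symplectic pairs. Compactifications of the components of $X\mi Z$ appear in \cite{cav,fmm}.

\paragraph{Outline of the paper.}
Section \ref{sec2} proves a dichotomy for holomorphic spheres of self-intersection $0$. Section \ref{sec3} describes the foliation near $Z$. Theorems \ref{A} and \ref{B} are proved in section \ref{sec4}. Section \ref{sec5}, which is not needed for them, contains the proof of Theorem \ref{C}.

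\section{Holomorphic curves in symplectic manifolds}\label{sec2}

In this section $(M,\omega)$ is a connected symplectic $4$-manifold without boundary, possibly non-compact, and $J$ is an arbitrary compatible almost complex structure.

\subsection{Standard facts}\label{facts}

\paragraph{Closed curves.}
A \emph{$J$-curve} is the image of a non-constant holomorphic map from a closed connected Riemann surface. Its genus and homology class are those of a simple parametrization. A \emph{$J$-sphere} is a $J$-curve of genus $0$.
\begin{itemize}
\item[(H1)] \emph{Intersections} \cite[\S 2.6]{ms}. Distinct $J$-curves satisfy $C\cdot C'\geq0$, with equality exactly when they are disjoint. If $C\cdot C'=1$, they meet transversely in one point. A $J$-curve of genus $g$ satisfies
\[
c_1(C)=2-2g+C\cdot C-2\delta(C),
\]
where $\delta(C)\geq 0$ is an integer that vanishes exactly when $C$ is embedded.

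\item[(H2)] \emph{Compactness} \cite{gromov}, \cite[Ch.~5]{ms}. Let $F_k$ be $J$-spheres in a class $A$, all contained in one compact set, and let $p_k\in F_k$ converge to $p$. Then $A=\sum_{i=1}^r m_i[C_i]$, where the $m_i$ are positive integers and the $C_i$ are distinct $J$-spheres whose union is connected and contains $p$.

\item[(H3)] \emph{Local deformations} \cite{hls}, \cite[Ch.~2]{wendl}. An embedded $J$-sphere of self-intersection $0$ has an open neighbourhood $S^2\times D^2$ in which it is $S^2\times\{0\}$ and every $S^2\times\{y\}$ is a $J$-sphere.
\end{itemize}
The last fact is the implicit function theorem. Indeed, a real Cauchy--Riemann operator on a degree $0$ line bundle over $S^2$ is onto, and its kernel is a plane whose non-zero elements vanish nowhere.

\paragraph{Two constructions.}
Compatible almost complex structures are the sections of a bundle with contractible fibers, so they can be prescribed on closed subsets. In particular, a closed embedded symplectic surface can be made holomorphic.

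An exceptional sphere can be \emph{blown down}, meaning that an arbitrarily small neighbourhood of it is replaced by a symplectic ball \cite{mcduff90}. This lowers $\dim H_2(\,\cdot\,;\Z_2)$ by one, so in a compact manifold it can be repeated only finitely often. In a closed symplectic manifold it does not change $b^+$.

\subsection{Spheres of self-intersection $0$}

\begin{prop}\label{dichotomy}
Suppose there is a proper continuous function $h:M\to[0,\infty)$ that is constant on each $J$-sphere (for closed $M$, take $h=0$). Let $S$ be an embedded $J$-sphere with $S\cdot S=0$. Then one of the following holds.
\begin{itemize}
\item[(i)] $M$ is a smooth $S^2$-bundle whose fibers are $J$-spheres, and $S$ is a fiber.
\item[(ii)] $[S]=\sum m_i[C_i]$, with $m_i\geq1$, for $J$-spheres $C_i$ disjoint from $S$. The exceptional spheres among the $C_i$ have total multiplicity at least $2$.
\end{itemize}
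\end{prop}

\begin{proof}
Call an embedded $J$-sphere in the class $[S]$ a \emph{fiber}, and let $O$ be the union of the fibers. Distinct fibers are disjoint by (H1), and $O$ is open by (H3). If $O$ is also closed, then $O=M$. The neighbourhoods in (H3) are then bundle charts, and (i) holds. The space of fibers is Hausdorff because each fiber is compact and has arbitrarily small such neighbourhoods.

Otherwise, there are fibers $F_k$ and points $p_k\in F_k$ converging to some $p\notin O$. The values $h(F_k)=h(p_k)$ are bounded, so (H2) gives $[S]=\sum_{i=1}^r m_i[C_i]$ with $p\in\bigcup C_i$. The numbers $S\cdot C_i$ are non-negative and $\sum m_i\,S\cdot C_i=0$. Together with adjunction for $S$, this gives
\[
S\cdot C_i=0\ \text{ for all } i,\qquad \sum m_i\,c_1(C_i)=c_1(S)=2.
\]
If $r=1$, then $C_1\cdot C_1=0$ and $m_1(2-2\delta(C_1))=2$. Hence $m_1=1$ and $\delta(C_1)=0$, so $C_1$ is a fiber through $p$, a contradiction.

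Therefore $r\geq2$. By connectedness each $C_i$ meets another component, so
\[
m_i\,C_i\cdot C_i=-\sum_{j\neq i}m_j\,C_i\cdot C_j<0 .
\]
In particular $C_i\neq S$, so $C_i$ is disjoint from $S$. Moreover $c_1(C_i)=2+C_i\cdot C_i-2\delta(C_i)\leq1$, with equality exactly when $C_i$ is exceptional. Since $\sum m_i\,c_1(C_i)=2$, we obtain (ii).
\end{proof}

\section{Log-symplectic manifolds}\label{sec3}

Let $(X,Z,\omega)$ be a log-symplectic $4$-manifold whose boundary is empty or of contact type.

\subsection{A foliation around the singular locus}

\paragraph{The normal form.}
By \cite{gmp} (see \cite[\S 3]{cav} for a statement covering one-sided $Z$), a neighbourhood of $Z$ can be identified with a neighbourhood of the zero section of the normal bundle so that
\begin{equation}\label{normal}
\omega=\frac{d\lambda}{\lambda}\wedge\alpha+\beta .
\end{equation}
Here $\lambda$ is a fiberwise norm, and $\alpha,\beta$ are pulled back from closed forms on $Z$ with $\alpha\wedge\beta$ nowhere zero. The Reeb field $R$ on $Z$ is defined by $\alpha(R)=1$ and $\iota_R\beta=0$. We put $U=\{\lambda<\varepsilon\}$, with $\varepsilon$ so small that \eqref{normal} holds near $\overline U$. We write $U_i$ for the component of $U$ containing a component $Z_i$ of $Z$.

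\paragraph{The foliation.}
Locally $\lambda=|x|$ for a fiber coordinate $x$, which is unique up to sign. Hence
\[
D=\ker dx\cap\ker\alpha,\qquad H=\operatorname{span}(x\partial_x,R)
\]
are well defined on $U$, and $\TZ=H\oplus D$ is an $\omega$-orthogonal splitting there. The form $\omega$ equals $\frac{d\lambda}{\lambda}\wedge\alpha$ on $H$ and $\beta$ on $D$. The plane field $D$ is also an ordinary smooth foliation of all of $U$, \emph{including $Z$}. Its leaves lie in level sets of $\lambda$ and cover the symplectic leaves of $Z$.

\begin{lemma}\label{spherical}
If $\pi_2(Z_i)\neq0$, then $Z_i\cong S^1\times S^2$ and every leaf of $D$ in $U_i$ is a sphere.
\end{lemma}

\begin{proof}
The oriented manifold $Z_i$ carries a closed $1$-form without zeros. By \cite{tischler} it fibers over $S^1$, with fiber a closed connected oriented surface $F$. Since $\pi_2(F)=\pi_2(Z_i)\neq0$, we have $F=S^2$, and so $Z_i\cong S^1\times S^2$ by \cite{smale}.

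The periods of $\alpha$ therefore form a cyclic group $c\Z$, and $c\neq0$ because $\alpha$ has no zeros. Integrating $\alpha$ gives a fibration $Z_i\to\R/c\Z$ that is an isomorphism on $\pi_1$. Its fibers are thus connected and simply connected, hence spheres. They are the symplectic leaves, and the leaves of $D$ cover them.
\end{proof}

\subsection{Confinement of holomorphic spheres}

Let $V=(-\varepsilon,0]\times\partial X$ be a collar, disjoint from $U$, on which $\omega=d(e^s\theta)$ for a contact form $\theta$.

\begin{dfn}
A compatible almost complex structure on $X\mi Z$ is \emph{admissible} if it preserves $H$ and $D$ over $U\mi Z$, and preserves $\ker\theta\cap\ker ds$ and its $\omega$-orthogonal complement over $V$.
\end{dfn}

Given a closed embedded symplectic surface in the interior of $X\mi Z$, we can shrink $\varepsilon$ until $\overline U$ and $\overline V$ miss it. The surface is then holomorphic for some admissible $J$.

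\begin{lemma}\label{confine}
Let $J$ be admissible. No $J$-sphere in $X\mi Z$ meets $V$. A $J$-sphere that meets $U_i$ is a leaf of $D$, and in that case $\pi_2(Z_i)\neq0$.
\end{lemma}

\begin{proof}
Let $u:S^2\to X\mi Z$ be non-constant and holomorphic. If an exact $2$-form $\eta$ is non-negative on complex lines, then $u^*\eta\equiv0$ by Stokes' theorem. We apply this twice.

Choose a smooth function $G(s)$ that vanishes for $s\leq-\varepsilon$ and has $G'>0$ for $s>-\varepsilon$. The form $\eta=d(G\theta)=G'\,ds\wedge\theta+G\,d\theta$, extended by zero, is positive on all complex lines over $V$. Hence $u$ misses $V$.

Next choose a smooth $G(\lambda)$ that vanishes for $\lambda\geq\varepsilon$ and has $G'>0$ for $\lambda<\varepsilon$. Let $\eta=d(G\alpha)=G'\,d\lambda\wedge\alpha$, extended by zero. For $v=v_H+v_D$ over $U\mi Z$ we have
\[
\eta(v,Jv)=\lambda\,G'(\lambda)\,\omega(v_H,Jv_H)\geq0,
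\]
with equality only for $v\in D$. So $u$ is tangent to $D$ wherever it lies in $U$. If it meets $U_i$ at a level $\lambda=c$, then $u^{-1}(U_i\cap\{\lambda=c\})$ is open and closed in $S^2$. Hence $u$ maps into a single leaf $L\subset U_i$.

Now $\int u^*\beta=\int u^*\omega>0$, so $\pi_2(Z_i)\neq0$. By Lemma \ref{spherical}, $L$ is a sphere, and the non-constant holomorphic map $u:S^2\to L$ is onto.
\end{proof}

\section{Closed curves}\label{sec4}

\subsection{Construction of the ruling}

\begin{prop}\label{ruling}
Let $(X,Z,\omega)$ have empty or contact type boundary. Let $S$ be an embedded symplectic sphere in the interior of $X\mi Z$ with $S\cdot S=0$, and suppose that every exceptional sphere in $X\mi Z$ meets $S$. Then $\partial X=\emptyset$, every component of $Z$ is diffeomorphic to $S^1\times S^2$, and $X$ is an $S^2$-bundle as in Theorem \ref{B}(1).
\end{prop}

\begin{proof}
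Choose an admissible $J$ for which $S$ is holomorphic. Define $h$ to be $\log(\varepsilon/\lambda)$ on $U\mi Z$, to be $\log(\varepsilon/|s|)$ on $V\mi\partial X$, and to be $0$ elsewhere. This function is proper on each component $M$ of $X\mi(Z\cup\partial X)$, and it is constant on $J$-spheres by Lemma \ref{confine}. So Proposition \ref{dichotomy} applies to these components. Call $M$ \emph{ruled} if it is an $S^2$-bundle with holomorphic fibers.

The component containing $S$ is ruled, since alternative (ii) would give an exceptional sphere disjoint from $S$. The other components contain no exceptional spheres at all. Each of them is therefore ruled as soon as it contains an embedded $J$-sphere of self-intersection $0$.

Suppose that $M$ is ruled and meets $U_i$. By Lemmas \ref{confine} and \ref{spherical}, $Z_i\cong S^1\times S^2$ and all leaves of $D$ in $U_i$ are spheres. Those not in $Z$ are holomorphic, and they have self-intersection $0$ because they are displaced by changing $\lambda$. Hence every component that meets $U_i$ is ruled. As $X$ is connected, all components are ruled.

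Every interior point of $X\mi Z$ now lies on a $J$-sphere. By Lemma \ref{confine}, $V$ is empty and the fibers through points of $U\mi Z$ are leaves of $D$. So the rulings and $D$ fit together into a smooth foliation of $X$ by symplectic spheres, and $Z$ is a union of leaves. By Reeb's local stability theorem \cite[\S 2.4]{cc}, every leaf has a foliated neighbourhood $S^2\times D^2$. The leaf space $B$ is therefore a closed surface, and $X\to B$ is a bundle.
\end{proof}

\subsection{Obstructions}

\begin{proof}[Proof of Theorem \ref{A}]
(1) If $Z_i$ contains a symplectic sphere, then $\pi_2(Z_i)\neq0$. By Lemma \ref{spherical}, any leaf of $D$ in $U_i\mi Z$ is then a symplectic sphere of self-intersection $0$. So in both cases we have such a sphere $S\subset X\mi Z$. Blow down exceptional spheres in $X\mi(Z\cup S)$ until none is left. This changes nothing near $Z$, $S$ or $\partial X$, and Proposition \ref{ruling} gives the claim.

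(2) Suppose a component $Y$ of $\partial X$ is the standard contact sphere. Its contact form can be written as a positive function times the standard one. A collar of $Y$ is therefore symplectomorphic to an inner collar of a compact star-shaped domain $\Omega\subset\R^4$. Embed $\Omega$ symplectically in a large enough $S^2\times S^2$, away from a sphere $S^2\times\{\text{pt}\}$, and glue the complement of its interior to $X$ along $Y$.

Part (1) applies to the resulting manifold, so the components of $Z$ are copies of $S^1\times S^2$. By Lemma \ref{spherical} they contain symplectic spheres. Part (1), now applied to $X$, gives $\partial X=\emptyset$, a contradiction.
\end{proof}

\subsection{Ruled surfaces}

\begin{proof}[Proof of Theorem \ref{B}(1)]
By Lemma \ref{spherical}, the leaves of $D$ near the given component of $Z$ are spheres. Apply Proposition \ref{ruling} to one that does not lie in $Z$.
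\end{proof}

\paragraph{Uniqueness.}
Write $Z=f^{-1}(\Gamma)$, where $\Gamma\subset B$ is a union of disjoint circles. There is an exact sequence
\[
0\longrightarrow\ker df\longrightarrow\TZ\longrightarrow f^*\TB\longrightarrow0 .
\]
The form $\omega$ orients the first two bundles. Since the fibers are connected, it also orients $\TB$. The next lemma is Thurston's trick \cite{thurston}; compare \cite{ck} and \cite[\S 5.5]{alb}.

\begin{lemma}\label{thurston}
Let $\omega_0,\omega_1$ be log-symplectic forms on $(X,Z)$ that are symplectic on the fibers of $f$ and induce the same orientations of $\ker df$ and $\TB$. Then they are joined by a path of log-symplectic forms.
\end{lemma}

\begin{proof}
Let $\sigma$ be a positive $2$-form on $\TB$. It is closed for dimensional reasons. The forms $\omega_t=(1-t)\omega_0+t\omega_1$ are positive on $\ker df$, so $\omega_t\wedge f^*\sigma>0$. Hence
\[
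(\omega_t+Kf^*\sigma)^2=\omega_t^2+2K\,\omega_t\wedge f^*\sigma
\]
is positive for all $t\in[0,1]$ if $K$ is large, and for all $K\geq0$ if $t\in\{0,1\}$. To get the path, increase $K$, move $t$ from $0$ to $1$, and decrease $K$ again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(2)]
Let $f:X\to B$ and $f':X'\to B'$ be rulings as in part (1). By Lemma \ref{thurston}, it suffices to find a bundle isomorphism $\Phi:(X,Z)\to(X',Z')$ that preserves the orientations of the fibers and of the logarithmic tangent bundles of the bases.

\emph{The base.} A diffeomorphism $(X,Z)\to(X',Z')$ matches the components of $\Gamma$ with those of $\Gamma'$, their sides with the corresponding sides, and the components of $B\mi\Gamma$ with those of $B'\mi\Gamma'$. It respects all adjacencies. Matched regions are oriented surfaces with the same number of ends. They also have isomorphic fundamental groups, because the fibers are simply connected. So they have the same genus.

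Choose diffeomorphisms between tubular neighbourhoods of matched circles, respecting the circles and the matching of sides. These neighbourhoods are annuli or M\"obius bands. On either one, the reflection $(x,t)\mapsto(x,-t)$ along the core preserves the sides and reverses the sign of $\frac{dx}{x}\wedge dt$. So we may arrange that our diffeomorphisms preserve the logarithmic orientations. By the classification of compact oriented surfaces, they extend over the remaining regions. We obtain $\varphi:(B,\Gamma)\to(B',\Gamma')$ preserving the logarithmic orientations.

\emph{The bundle.} Since $\mathrm{Diff}^+(S^2)\simeq SO(3)$ \cite{smale}, $X$ is the sphere bundle of an oriented rank $3$ vector bundle $E\to B$. Such bundles are classified by $w_2(E)\in H^2(B;\Z_2)=\Z_2$. From $TX\oplus\R\cong f^*(TB\oplus E)$ and $w_2(B)=w_1(B)^2$ we get
\[
w_2(X)+w_1(X)^2=f^*w_2(E).
\]
The map $f^*$ is injective on $H^2(B;\Z_2)$ by the Gysin sequence. So the diffeomorphism type of $X$ determines whether $w_2(E)$ vanishes. Hence $E\cong\varphi^*E'$ as oriented bundles, and $\varphi$ lifts to the required $\Phi$.
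\end{proof}

\begin{rk}
The diffeomorphism type in Theorem \ref{B} has to be that of the pair $(X,Z)$. The number of components of $Z$ is constant under deformations, and product structures on $S^2\times S^2$ realize every positive number. Without minimality, the proof of Theorem \ref{A}(1) shows that $X$ is a blow-up of a ruled log-symplectic manifold.
\end{rk}

\section{Curves with boundary}\label{sec5}

In this section $X$ is closed.

\subsection{Nice surfaces}\label{nice}

We say that $Z$ is of \emph{product type} if the normal form \eqref{normal} can be chosen with $(Z_i,\alpha,\beta)=(S^1\times\Sigma_i,\,c_i\,dt,\,\beta_i)$ for all $i$, where $c_i>0$ and $\beta_i$ is an area form on $\Sigma_i$. We fix such a choice.

\begin{dfn}
An embedded sphere or projective plane $S\subset X$ is \emph{nice} if
\begin{itemize}
\item it meets $Z$ and is transverse to it;
\item it is log-symplectic, i.e.\ $\omega$ is non-degenerate on its logarithmic tangent bundle;
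\item each $S\cap Z_i$ is either empty or a single Reeb orbit $S^1\times\{p_i\}$.
\end{itemize}
The components of $S\mi Z$ are the \emph{pieces} of $S$. The \emph{self-intersection} of a piece is its intersection number in $X\mi Z$ with a perturbation whose ends are moved to nearby Reeb orbits.
\end{dfn}

The nice holomorphic curves of \cite[\S 6.3]{alb} are nice in this sense, since a cylindrical complex structure sends $x\partial_x$ to a multiple of $R$. The self-intersection used there, with unconstrained asymptotics, is the one just defined.

\paragraph{Cutting and straightening.}
Cut $X$ open along $Z$. This gives a compact manifold $\widehat X$ with a collar $[0,\varepsilon)\times\widetilde Z$, where $\widetilde Z\to Z$ is the unit normal bundle. Over a small disc $\Delta\subset\Sigma_i$, the collar consists of one or two charts $[0,\varepsilon)\times S^1\times\Delta$. They have coordinates $(\lambda,t,z)$, with $t\in\R/2\pi\Z$, in which
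\[
\omega=c\,\frac{d\lambda}{\lambda}\wedge dt+\beta_i,\qquad c>0 .
\]
Different charts differ by a constant shift of $t$.

Fix a smooth $\chi:[0,\infty)\to[0,1]$ that vanishes near $0$ and equals $1$ on $[1,\infty)$. For small $\delta>0$ define $r_\delta:\widehat X\to\widehat X$ by $r_\delta(\lambda,t,z)=(\chi(\lambda/\delta)\lambda,t,z)$ on the collar, and as the identity elsewhere.

\begin{lemma}\label{straighten}
Let $L\subset\widehat X$ be a compact surface, symplectic in its interior and transverse to $\partial\widehat X$, such that $\partial L=L\cap\partial\widehat X$ is a union of Reeb orbits. For small $\delta$, the set $r_\delta^{-1}(L)$ is a surface with the same properties. It is isotopic to $L$ relative to the boundary, and tangent to $H$ near the boundary. One $\delta$ works for a compact smooth family of such surfaces.
\end{lemma}

\begin{proof}
Near a boundary circle, $L$ is a graph $z=g(\lambda,t)$ with $g(0,t)$ constant. There $r_\delta^{-1}(L)$ is the graph of $g_\delta(\lambda,t)=g(\chi(\lambda/\delta)\lambda,t)$, which is constant near $\lambda=0$. Since $\partial_tg=O(\lambda)$, both $\lambda\partial_\lambda g_\delta$ and $\partial_tg_\delta$ are $O(\delta)$ for $\lambda\leq\delta$. So $\omega$ takes the value $c+O(\delta^2)>0$ on the lifts of $\lambda\partial_\lambda$ and $\partial_t$ to the new graph. These estimates are uniform in compact families. Interpolating linearly between $\chi$ and $1$ gives the isotopy.
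\end{proof}

Let $S$ be as in Theorem \ref{C}. We apply the lemma to $S$, cut open along $S\cap Z$, and then shrink $\varepsilon$. From now on we may thus assume that $S$ is tangent to $H$ throughout $U$.

\subsection{Closing up the symplectic locus}

Collapse each Reeb orbit in $\partial\widehat X$ to a point, as in a symplectic cut \cite{lerman}. The result is a closed, possibly disconnected manifold $W$, with charts $(w,z)=(\lambda e^{it},z)$. It is the union of $X\mi Z$ and finitely many disjoint closed surfaces $T$, locally given by $w=0$. We call these the \emph{divisors}. Each divisor covers some $\Sigma_i$, with degree $d(T)\in\{1,2\}$. Its normal bundle is flat, so $T\cdot T=0$.

Choose a smooth positive function $\psi$ on $(0,\varepsilon)$ that equals $\lambda$ near $0$ and $1/\lambda$ near $\varepsilon$. Replacing $\omega$ on the collar by $\psi(\lambda)\,d\lambda\wedge\alpha+\beta$ gives a symplectic form $\omega_W$ on $W$.

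Each piece $P$ is an oriented subsurface of $S^2$ or $\R P^2$, so it has genus $0$. Its closure $\overline P\subset W$ is therefore an embedded symplectic sphere, given by $z=\text{const}$ near the divisors. These spheres are pairwise disjoint, and $\overline P\cdot\overline P=0$ by hypothesis.

Choose an $\omega_W$-compatible $J$ that preserves the $w$- and $z$-directions on the collapsed collar and makes every $\overline P$ holomorphic. The divisors are then holomorphic. On $X\mi Z$ the structure $J$ is also $\omega$-compatible, because $\omega$ and $\omega_W$ differ only by a positive factor on $H$.

\begin{lemma}\label{sections}
Let $W_0$ be a component of $W$ that contains a piece $P$.
\begin{itemize}
\item[(a)] Every divisor $T\subset W_0$ satisfies $\overline P\cdot T=1$, and all these divisors have the same genus.
\item[(b)] If $X$ is minimal, $W_0$ is an $S^2$-bundle with holomorphic fibers. Its divisors are sections, and the closures of its pieces are fibers.
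\end{itemize}
\end{lemma}

\begin{proof}
(a) Blow down exceptional spheres in $W_0\mi\overline P$ until none is left. By Proposition \ref{dichotomy}, the result is an $S^2$-bundle over a closed oriented surface. Hence $b^+(W_0)=1$, and $H_2(W_0;\R)$ contains no plane on which the intersection form vanishes. The divisors in $W_0$ are disjoint, with self-intersection $0$ and positive area. Their real classes are therefore positive multiples of one another.

The number $\overline P\cdot T$ counts the ends of $P$ at $T$. It is positive for some $T$, and hence for all $T\subset W_0$. It is also at most $1$. Indeed, the circle $S\cap Z_i$ produces a single end if it is one-sided in $S$. If it is two-sided, it separates $S$, so its two ends belong to different pieces. Thus $\overline P\cdot T=1$. The divisors in $W_0$ are then homologous over $\R$, and they have equal genus by adjunction.

(b) Apply Proposition \ref{dichotomy} to $\overline P\subset W_0$, and suppose that (ii) holds. For a divisor $T$ we have $\sum m_i\,C_i\cdot T=1$, with non-negative terms. The exceptional $C_i$ have total multiplicity at least $2$, so one of them satisfies $C_i\cdot T=0$. Since the divisors are homologous, this $C_i$ misses all of them. It is then an exceptional sphere in $(X\mi Z,\omega)$, contradicting minimality.

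So (i) holds. By (H1), each divisor meets each fiber once and transversely. The closure of any other piece in $W_0$ has intersection number $0$ with the fibers, so it equals the fiber through any of its points.
\end{proof}

\subsection{Rulings transverse to the singular locus}

\begin{proof}[Proof of Theorem \ref{C}]
If $S$ meets a component of $X\mi Z$, then by Lemma \ref{sections}(a) it meets every adjacent $Z_i$. Being transverse to $Z_i$, it also meets every component of $X\mi Z$ adjacent to $Z_i$. Hence every component $W_0$ of $W$ contains a piece.

Let $T\subset W_0$ be a divisor covering $\Sigma_i$. The closures of the pieces meet $T$ exactly in the $d(T)$ points over $p_i$. They are disjoint, and each one in $W_0$ meets $T$ once. So $W_0$ contains exactly $d(T)$ pieces, and there are two cases.

\emph{Case 1: every component of $W$ contains one piece.} Then every divisor maps diffeomorphically to its $\Sigma_i$, and $Z_i$ is two-sided exactly when $S\cap Z_i$ is two-sided in $S$. Form the graph whose vertices are the components of $W$ and whose edges are the two-sided $Z_i$. It is also the adjacency graph of the pieces of $S$. It is a tree, since $S$ is connected and every two-sided circle separates $S$. By Lemma \ref{sections}(a), all the $\Sigma_i$ have the same genus. If $X$ is minimal, the ruling of each $W_0$ identifies its base with each adjacent $\Sigma_i$. As the graph is a tree, this identifies all the bases and all the $\Sigma_i$ consistently with $\Sigma_1$.

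\emph{Case 2: some $W_0$ contains two pieces.} Then all its divisors have degree $2$, so every $Z_i$ adjacent to $W_0$ is one-sided. It follows that $W=W_0$, that $S$ has just two pieces, and that each circle $S\cap Z_i$ is two-sided in $S$. Since $k$ disjoint two-sided circles cut $S$ into $k+1$ pieces, $Z$ is connected, and there is nothing to prove about genera. If $X$ is minimal, the base of the ruling is identified with the single divisor, which we map to $\Sigma_1$ by the double covering.

Assume now that $X$ is minimal. In both cases we have obtained a submersion $W\to\Sigma_1$ with holomorphic fibers. On each divisor over $\Sigma_i$ it is given by $\varphi_i(z)$, where $\varphi_i:\Sigma_i\to\Sigma_1$ is a diffeomorphism. The fiber over $p_1$ is the union of the spheres $\overline P$.

Let $F:\widehat X\to\Sigma_1$ be the composition of this submersion with the collapsing map. Its fibers form a compact family as in Lemma \ref{straighten}. For small $\delta$, the map $F\circ r_\delta$ is still a submersion, because $\partial_zF$ is invertible near $\partial\widehat X$ and $r_\delta$ fixes $z$. By Lemma \ref{straighten}, its fibers are symplectic in the interior.

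Near the boundary, $F\circ r_\delta$ equals $\varphi_i(z)$. It therefore descends to a smooth submersion $f:X\to\Sigma_1$, which is a fiber bundle because $X$ is closed. Near $Z$ the fibers are tangent to $H$, so they are log-symplectic. Finally $f^{-1}(p_1)=S$, since $S$ is given by $z=p_i$ in $U_i$ and $r_\delta$ fixes $z$.
\end{proof}

\begin{rk}
The introduction of \cite{alb} abbreviates the hypothesis of Theorem \ref{C} to $S\cdot S=0$. The condition has to be imposed on the pieces, as it is in the proof given there. To see this, remove a neighbourhood of a regular fiber from an elliptic $K3$ surface and form the log-symplectic double \cite{cav}. This manifold is minimal, and a section doubles to a nice sphere of total self-intersection $0$. But the Euler characteristic is $48$, so the manifold is not an $S^2$-bundle.
\end{rk}

\begin{rk}
In Case 1, the fiber is a sphere if $X$ is orientable and a projective plane otherwise, as stated in \cite{alb}. In Case 2, the fiber is a sphere although $X$ is non-orientable. An example is the quotient of $S^2\times\widetilde\Sigma$ by the reflection in the equator times a free symplectic involution of $\widetilde\Sigma$.
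\end{rk}

\end{document}
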